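\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dcost}{d_G^{\mathrm{cost}}}

\title[Graph Distances in Scale-Free Percolation by a Single Union Bound]{Polylogarithmic Graph Distances in Scale-Free Percolation by a Single Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short first-moment proof of the tail bound of Lakis, Lengler, Petrova and Schiller for graph distances in the polylogarithmic regime of scale-free percolation. We sort the edges of a path by length, keep a suitable number of the longest ones, and take one union bound over what is kept. The proof uses no induction, no recursive inequality and no correlation inequality, and it loses nothing in the exponent.

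The corresponding bound for first passage percolation follows in a few lines. We also show that in part of the parameter range the spatial prefactor in the original statement must be corrected to the one that the original argument delivers.
\end{abstract}
\maketitle

\section{Introduction and Main results}

Scale-free percolation (SFP)~\cite{DHH} and geometric inhomogeneous random graphs (GIRG)~\cite{BKL} are spatial network models with heavy-tailed degrees. One parameter, $\tau$, governs the degree distribution, and another, $\alpha$, governs how rare long edges are. For $\tau>3$ and $\alpha\in(1,2)$, the graph distance $d_G(x,y)$ grows like a power of $\log|x-y|$. The known bounds on this power are expressed through the function
\[
\Delta(a)=1/\log_2(2/a),\qquad 1<a<2.
\]

In long-range percolation, where there are no vertex weights, Biskup~\cite{Bis04} identified the power as $\Delta(\alpha)$ by counting hierarchies of long edges. An inductive proof of the lower bound was developed by Trapman~\cite{Tra} and Biskup~\cite{Bis11}, and Biskup and Lin~\cite{BL} determined the distance up to constant factors. For SFP, Hao and Heydenreich~\cite{HH} adapted the hierarchies and obtained the lower bound $\Delta(\min\{\alpha,(\tau-1)/2\})-\eps$ on the power. Lakis, Lengler, Petrova and Schiller~\cite{LLPS} adapted the induction. Their main theorem is a tail bound for $\PP(d_G(x,y)\le k)$, valid for all $x,y$ and $k$, which gives the power $\Delta(\min\{\alpha,\tau-2-\eps\})$. For $\alpha<\tau-2$ this determines typical distances up to a constant factor. Recently, Chatterjee, Dey and Kim~\cite{CDK} reached $\Delta(\alpha)-\eps$ for all $\tau>3$. Their distance bound is weaker than that of~\cite{LLPS} for $\alpha<\tau-2$. For $\alpha>\tau-2$ it is stronger, and we do not reprove it.

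Both~\cite{LLPS} and~\cite{CDK} cut a path at a long edge, decouple the two pieces by the van den Berg--Kesten--Reimer (BK) inequality, and solve a recursion. In~\cite{LLPS} the induction hypothesis is conditioned on the endpoint weights. Closing it takes truncated spatial integrals, a convolution estimate in two ranges, a separate case for a long edge at an end of the path, and a joint choice of three constants. Here we prove the tail bound without any of these steps. A deterministic lemma extracts from every short path a \emph{sketch} that is unlikely to be present, and we sum over sketches. The only probability we estimate is that of a fixed finite set of edges.

Several ingredients have precedents. Recording the long edges of a path and forgetting the stretches between them is the idea behind the hierarchies of~\cite{Bis04,HH}, which are the closest relatives of our sketches. Hierarchies are analysed level by level and lose an $\eps$ in the power. That adjacent edges of SFP naturally carry unequal exponents was observed in~\cite{HH}. Lowering the exponent in the connection probability is taken from~\cite{LLPS}, where it is done for all edges at once. Building a lower-order correction into a comparison function, to absorb error terms, parallels the polynomial prefactors of~\cite{Bis11,LLPS}, and our way of counting is known as Rankin's trick. What we add is to replace the hierarchy by a sorted list of disjoint edges, cut off at a point found by one maximization.

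After fixing the model and stating the results, we prove the tail bound in Section~\ref{sec:SFP} and transfer it to first passage percolation in Section~\ref{sec:FPP}. Appendix~\ref{app:prefactor} concerns the prefactor stated in~\cite{LLPS}, and Appendix~\ref{app:GIRG} covers GIRG.

\subsection{Preliminaries and Random Graph Models}

We use the parameterization of~\cite{LLPS}. The vertex set of SFP is $\ZZ^d$, with the Euclidean norm $|\cdot|$. The vertices carry independent weights with $\PP(w_u\ge z)=z^{1-\tau}$ for $z\ge1$. Given the weights, distinct vertices $u,v$ are joined, independently for different pairs, with probability
\[
p_{uv}=\min\Big\{1,\ \lambda\Big(\frac{w_uw_v}{|u-v|^d}\Big)^{\alpha}\Big\},
\]
where $\lambda>0$. In addition, $u$ and $v$ are always joined if $|u-v|=1$. We write $u\sim v$ for adjacency, $d_G$ for the graph distance, and $\mathcal B(x,k)=\{y: d_G(x,y)\le k\}$. All paths are self-avoiding.

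Since $\min\{1,t^\alpha\}\le t^\theta$ for $t>0$ and $0\le\theta\le\alpha$, we have, with $\Lambda=\max\{1,\lambda\}$,
\begin{equation}\label{eq:edge}
\PP(u\sim v\mid\text{weights})\le\Lambda\Big(\frac{w_uw_v}{|u-v|^d}\Big)^{\theta}\qquad\text{for all }\theta\in[0,\alpha].
\end{equation}
This includes the case $|u-v|=1$, where the right-hand side is at least $1$.

\subsection{Our results}

Throughout, $\alpha\in(1,2)$ and $\tau>3$, and $a$ is any number with
\begin{equation}\label{eq:a}
1<a\le\alpha\qquad\text{and}\qquad a<\tau-2.
\end{equation}
Constants may depend on $a$ and on the model parameters, but on nothing else.

\begin{thm}[Tail Bound for Graph Distances]\label{thm:main}
There is a constant $c$ such that in SFP, for all distinct $x,y\in\ZZ^d$ and all integers $k\ge1$,
\[
\PP(d_G(x,y)\le k)\le|x-y|^{-ad}\exp\big(ck^{1/\Delta(a)}\big).
\]
The same bound, multiplied by $(w_xw_y)^a$, holds conditionally on $w_x$ and $w_y$.
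\end{thm}

The main theorem of~\cite{LLPS} is the case $a=\min\{\alpha,\tau-2-\eps\}$ for small $\eps>0$. It is written there with a further factor $c_2^{-1}(k+1)^{-\beta}$. Any such factor can be inserted by increasing $c$, because $\log(c_2(k+1)^\beta)=O(k^{1/\Delta(a)})$ for $k\ge1$. For $\alpha<\tau-2$ we have $a=\alpha$ and recover the statement exactly as printed.

For $\alpha\ge\tau-2$, the printed statement keeps the prefactor $|x-y|^{-\alpha d}$. However, its proof passes to the model with parameter $a$ and so yields $|x-y|^{-ad}$, as ours does. The correction is necessary: by Proposition~\ref{prop:two}, the printed prefactor fails in this range already for $k=2$. The consequences for graph distances drawn in~\cite{LLPS} are unaffected. They are the lower bound on typical distances and the outer inclusion of the shape theorem.

\begin{corollary}[Typical Distances and $k$-Balls]\label{cor:balls}
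There are constants $c',c''>0$ such that
\begin{gather*}
\lim_{|x-y|\to\infty}\PP\big(d_G(x,y)\ge c'(\log|x-y|)^{\Delta(a)}\big)=1,\\
\lim_{k\to\infty}\PP\big(|x-y|\le\exp(c''k^{1/\Delta(a)})\text{ for all }y\in\mathcal B(x,k)\big)=1.
\end{gather*}
\end{corollary}

\subsection{First passage percolation on SFP}

Give the edges of SFP independent exponential costs of rate $1$, and let $\dcost(x,y)$ be the infimum of the total costs of paths from $x$ to $y$.

\begin{thm}[Tail Bound for Cost-Distances]\label{thm:FPP}
There is a constant $\tilde c$ such that for all distinct $x,y\in\ZZ^d$ and all $t\ge0$,
\[
\PP(\dcost(x,y)\le t)\le|x-y|^{-ad}\exp\big(\tilde c\,t^{1/\Delta(a)}\big).
\]
\end{thm}

In~\cite{LLPS}, a separate argument based on a self-bounding inequality gives such a bound with the power $\Delta(\min\{\alpha,(\tau-1)/2\}-\eps)$. As $(\tau-1)/2<\tau-2$, condition~\eqref{eq:a} allows a larger power.

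\section{Lower Bounds for Graph Distances in SFP}\label{sec:SFP}

Define the \emph{size} of a step from $u$ to $v\ne u$ as $d\log|u-v|\ge0$. Informally, the proof works as follows. Let $T(q)$ be the total size of the $q$ longest edges of a path. Keep these edges, and jump over the roughly $q$ stretches between them. A jump is not much longer than the longest edge it skips, so edges and jumps together have size at most about $T(2q)$. There are about $e^{T(2q)}$ such pictures, each present with probability about $e^{-aT(q)}$. So the path is unlikely to exist if $aT(q)$ exceeds $T(2q)$ substantially for even one $q$. The borderline growth is $T(q)\propto q^{\log_2a}$, and this is the source of $\Delta(a)$.

For the actual proof, fix distinct $x,y\in\ZZ^d$ and put $\gamma=1/\Delta(a)\in(0,1)$, so that $2^{1-\gamma}=a$. By~\eqref{eq:a} we can also fix $b\in(1,a)$ with $a+b<\tau-1$.

\begin{defn}[Sketch]
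A \emph{sketch} $\sigma$ with $n$ steps consists of distinct vertices $x=v_0,v_1,\dots,v_n=y$, labels $\theta_1,\dots,\theta_n\in\{0,b,a\}$ such that no two consecutive labels both equal $a$, and the index $i_0$ of one \emph{main step}. It is \emph{present} if $v_{i-1}\sim v_i$ whenever $\theta_i\neq0$. Writing $\ell_i$ for the size of the step from $v_{i-1}$ to $v_i$, we define its \emph{rarity} and \emph{entropy} as
\[
R(\sigma)=\sum_{i}\theta_i\ell_i,\qquad H(\sigma)=\sum_{i\ne i_0}\ell_i .
\]
\end{defn}

\begin{lemma}[Probability and Number of Sketches]\label{lem:count}
There is a constant $C\ge1$ such that the following holds for all $n\ge1$.
\begin{enumerate}
\item[(i)] A sketch $\sigma$ with $n$ steps is present with probability at most $C^ne^{-R(\sigma)}$. Given $w_x,w_y$, the probability is at most $(w_xw_y)^aC^ne^{-R(\sigma)}$.
\item[(ii)] For every $s\ge1$, the sum of $e^{-(1+1/s)H(\sigma)}$ over all sketches with $n$ steps is at most $(Cs)^n$.
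\end{enumerate}
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:edge}, the probability given all weights is at most $\Lambda^ne^{-R(\sigma)}\prod_i(w_{v_{i-1}}w_{v_i})^{\theta_i}$. In this product $w_x$ and $w_y$ have exponent at most $a$, and every other weight has exponent at most $a+b$. The weights are independent, and $\EE[w_u^{a+b}]<\infty$ because $a+b<\tau-1$.

(ii) There are at most $n3^n$ choices for the main step and the labels. The vertices are then determined by the displacements of the other $n-1$ steps, since all displacements add up to $y-x$. Each of these steps contributes at most a factor
\[
\sum_{z\in\ZZ^d\setminus\{0\}}|z|^{-d(1+1/s)}=O\Big(\sum_{j\ge1}j^{-1-d/s}\Big)=O(s).\qedhere
\]
\end{proof}

Now fix $k\ge1$. Let $M$ be a large constant, and put
\[
K=4Mk,\qquad s_q=K/q,\qquad\text{so that }s_q\ge M\text{ for }0<q\le4k.
\]
Whenever we use that $M$ is large, we use an inequality in the single variable $s_q$ that holds for all large values of that variable. Thus $M$ does not depend on $k$, $x$ or $y$. The next lemma is deterministic.

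\begin{lemma}[Short Paths Have Rare Sketches]\label{lem:sketch}
If $d_G(x,y)\le k$, then for some $q\in\{2,\dots,4k\}$ there is a present sketch $\sigma$ with at most $4q$ steps such that
\begin{equation}\label{eq:rare}
R(\sigma)\ \ge\ (1+1/s_q)H(\sigma)+q\,s_q^{\gamma/3}+ad\log\frac{|x-y|}{k}-2K^\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Take a path from $x$ to $y$ with at most $k$ edges. For as long as possible, let $e_j$ be a longest edge of the path that shares no vertex with $e_1,\dots,e_{j-1}$. This gives edges $e_1,\dots,e_m$, where $m\le k$, with sizes $t_1\ge\dots\ge t_m\ge0$. By the triangle inequality, $t_1\ge d\log(|x-y|/k)$. Set $t_j=0$ for $j>m$, and define
\[
T(q)=\sum_{1<j<q}t_j,\qquad F(q)=q\big(s_q^{\gamma}-s_q^{\gamma/2}\big)=K^\gamma q^{1-\gamma}-K^{\gamma/2}q^{1-\gamma/2}.
\]
Since $2^{1-\gamma}=a$, we have $aF(q)-F(2q)=\kappa q s_q^{\gamma/2}$ with $\kappa=\sqrt{2a}-a>0$.

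\smallskip\noindent\emph{Choosing $q$.}
Let $q$ maximize $T-F$ on $\{2,\dots,4k\}$, let $D$ be the maximum, and write $s=s_q$. As $M$ is large, $F'(u)=(1-\gamma)s_u^\gamma-(1-\gamma/2)s_u^{\gamma/2}$ is positive on $[2,4k]$, while $T$ is constant from $k+1$ on. Hence $q\le k+1\le2k$. We may therefore compare $q$ with both $2q$ and $2$, which gives
\[
T(2q)\le F(2q)+D\qquad\text{and}\qquad D\ge-F(2)\ge-2K^\gamma.
\]
We also have $F(2q)\le2qs$, and $1+1/s\le b<a<2$ as $M$ is large. It follows that
\begin{equation}\label{eq:doubling}
\begin{split}
aT(q)-(1+1/s)T(2q)&\ge aF(q)-F(2q)-F(2q)/s+(a-1-1/s)D\\
&\ge\kappa qs^{\gamma/2}-2q-2K^\gamma.
\end{split}
\end{equation}

\smallskip\noindent\emph{Building the sketch.}
Give the label $a$ to the edges $e_j$ with $j<q$, which are pairwise disjoint, and the label $b$ to the edges next to them on the path. The unlabelled edges form at most $q$ maximal subpaths, which we call \emph{gaps}. Replace each gap by a single step with label $0$, and let $e_1$ be the main step. The result is a present sketch $\sigma$ with at most $3(q-1)+q\le4q$ steps.

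Consider a gap $g$ with $k_g$ edges, and let $f$ be a longest one. Let $e_j$ be the first edge in our list that shares a vertex with $f$, possibly $f$ itself; it exists because the list cannot be extended. Since $f$ is unlabelled, $j\ge q$. So $e_j$ is disjoint from all edges labelled $a$, hence unlabelled, and it lies in $g$. Moreover, $f$ was available when $e_j$ was chosen, so $f$ has size at most $t_j$. The step replacing $g$ thus has size at most $t_j+d\log k_g$.

Different gaps give different indices $j\ge q$, so these $t_j$ add up to at most $t_q+\dots+t_{2q-1}=T(2q)-T(q)$. From $\log k_g\le\log s+k_g/s$ and $\sum_gk_g\le k\le qs$ we get $\sum_g\log k_g\le q\log s+q\le2q\log s$. If $B$ denotes the total size of the steps labelled $b$, we conclude that
\[
R(\sigma)=at_1+aT(q)+bB,\qquad H(\sigma)\le T(2q)+B+2dq\log s.
\]
Together with $1+1/s\le b<2$ and~\eqref{eq:doubling}, this yields
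\[
R(\sigma)-(1+1/s)H(\sigma)\ge at_1-2K^\gamma+q\big(\kappa s^{\gamma/2}-2-4d\log s\big).
\]
As $M$ is large, the last bracket is at least $s^{\gamma/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a union bound over all $q$ and $\sigma$ as in Lemma~\ref{lem:sketch}. Applying first Lemma~\ref{lem:count}(i), then~\eqref{eq:rare}, and then Lemma~\ref{lem:count}(ii) for each $n\le4q$, we obtain
\[
\PP(d_G(x,y)\le k)\le\Big(\frac{k}{|x-y|}\Big)^{ad}e^{2K^\gamma}\sum_{q=2}^{4k}4q\,(C^2s_q)^{4q}\exp\big(-qs_q^{\gamma/3}\big).
\]
The $q$-th summand is at most $\big(4C^8s_q^4\exp(-s_q^{\gamma/3})\big)^q$, which is at most $2^{-q}$ as $M$ is large. So the sum is at most $1$. Since $K=4Mk$, we have $k^{ad}e^{2K^\gamma}\le e^{ck^\gamma}$ for a constant $c$. The conditional bound follows in the same way from the second half of Lemma~\ref{lem:count}(i).
\end{proof}

\subsection{Typical distances and the shape of balls}

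\begin{proof}[Proof of Corollary~\ref{cor:balls}]
Choose $c'$ with $c\,(c')^\gamma=ad/2$. For $k=\lfloor c'(\log|x-y|)^{1/\gamma}\rfloor$, the bound of Theorem~\ref{thm:main} is at most $|x-y|^{-ad/2}$, which gives the first limit. Summing the bound over all $y$ with $|x-y|>r$ shows that $\mathcal B(x,k)$ contains such a vertex with probability $O(r^{-(a-1)d}e^{ck^\gamma})$. This tends to zero for $r=\exp(c''k^\gamma)$ with $c''=2c/((a-1)d)$.
\end{proof}

\section{First Passage Percolation (FPP)}\label{sec:FPP}

As in~\cite{CD,LLPS}, we use that a path with many edges is unlikely to be cheap. Paths with few edges are already covered by Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:FPP}]
Let $P(t)$ be the probability that some path from $x$ to $y$ has cost at most $t$. It suffices to prove the bound for $P(t)$, because $\PP(\dcost(x,y)\le t)\le P(t')$ for all $t'>t$ and the bound is continuous in $t$.

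View a path with $n$ edges as a sketch, in which a longest edge is the main step and has label $a$, and all other edges have label $b$. Then $R\ge ad\log(|x-y|/n)+bH$. By Lemma~\ref{lem:count} with $s=1/(b-1)$, the expected number of paths with $n$ edges from $x$ to $y$ is at most $A^n|x-y|^{-ad}$ for a constant $A$. The costs on such a path have joint density at most $1$, so their sum is at most $t$ with probability at most $t^n/n!$.

For $t\le1$, summing over $n$ gives $|x-y|^{ad}P(t)\le e^{At}\le e^{At^\gamma}$. For $t>1$, let $k=\lceil2eAt\rceil$. Theorem~\ref{thm:main} and $n!\ge(n/e)^n$ give
\[
|x-y|^{ad}P(t)\le e^{ck^\gamma}+\sum_{n>k}\Big(\frac{eAt}{n}\Big)^n\le e^{ck^\gamma}+1\le e^{\tilde c\,t^\gamma}
\]
for a sufficiently large constant $\tilde c\ge A$.
\end{proof}

\appendix

\section{On the spatial prefactor}\label{app:prefactor}

Paths of two edges through a heavy vertex, which also appear in~\cite{HH} and in~\cite[Appendix~A]{LLPS}, limit the spatial decay of any tail bound. The next statement rules out the prefactor $|x-y|^{-\alpha d}$ whenever $\alpha\ge\tau-2$. It also shows that the exponent $a=\tau-2-\eps$ in our prefactor is then optimal up to the $\eps$.

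\begin{prop}[Two-Edge Paths]\label{prop:two}
As $r=|x-y|\to\infty$,
\[
\PP(d_G(x,y)\le2)=
\begin{cases}
\Omega\big(r^{-(\tau-2)d}\big)&\text{if }\alpha>\tau-2,\\
\Omega\big(r^{-\alpha d}\log r\big)&\text{if }\alpha=\tau-2.
\end{cases}
\]
In both cases $r^{\alpha d}\,\PP(d_G(x,y)\le2)\to\infty$.
\end{prop}

\begin{proof}
Let $\mu=\max\{1,\lambda^{-1/\alpha}\}$, and consider the vertices $z$ with $0<|z-x|\le r/2$. If $w_z\ge\mu|z-x|^d$, then $p_{xz}=1$ and $p_{zy}\ge(|z-x|/(2r))^{\alpha d}$. Let $E_z$ be the event that $w_z\ge\mu|z-x|^d$ and $z\sim y$. On $E_z$ we have $d_G(x,y)\le2$ almost surely. Given $w_y$, the events $E_z$ are independent, and their probabilities add up to at least
\[
S=\mu^{1-\tau}(2r)^{-\alpha d}\sum_{u\in\ZZ^d:\ 0<|u|\le r/2}|u|^{(\alpha-\tau+1)d}.
\]
The sum has order $r^{(\alpha-\tau+2)d}$ if $\alpha>\tau-2$, and order $\log r$ if $\alpha=\tau-2$. In particular $S\to0$, so $\PP(d_G(x,y)\le2)\ge1-e^{-S}\ge S/2$ for large $r$.
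\end{proof}

\section{Extension to GIRG}\label{app:GIRG}

A GIRG has $N$ vertices, with independent uniform positions $\xi_u$ in a cube of volume $N$ in $\mathbb R^d$ and independent weights distributed as above. Given these, edges appear independently, with probability at most a constant times $\min\{1,(w_uw_v/|\xi_u-\xi_v|^d)^\alpha\}$. Theorem~\ref{thm:main} holds in this model conditionally on $\xi_x$ and $\xi_y$, with $|\xi_x-\xi_y|$ in place of $|x-y|$ and with $c$ independent of $N$.

To see this, define the size of a step from $u$ to $v$ as $d\log\max\{1,|\xi_u-\xi_v|\}$. Lemma~\ref{lem:sketch} is unchanged, since its proof needs only nonnegative sizes and the triangle inequality. Lemma~\ref{lem:count}(i) holds conditionally on all positions, with the same proof. Lemma~\ref{lem:count}(ii) holds in expectation over the positions other than $\xi_x,\xi_y$. Indeed, there are at most $N^{n-1}$ choices for the inner vertices, and for each choice their positions have joint density $N^{-(n-1)}$ on the cube. Taking the displacements of the $n-1$ steps other than the main one as integration variables, we bound the expected sum by
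\[
n3^n\Big(\int_{\mathbb R^d}\max\{1,|z|\}^{-d(1+1/s)}\,\mathrm dz\Big)^{n-1}\le(Cs)^n
\]
for a suitable constant $C$. The claim follows by taking the union bound of Section~\ref{sec:SFP} conditionally on all positions and then averaging.

\end{document}
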